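\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Flip}{\mathcal{F}_{\mathrm{Lip}}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\stepa}[1]{\overset{\rm (a)}{#1}}
\newcommand{\stepb}[1]{\overset{\rm (b)}{#1}}
\newcommand{\stepc}[1]{\overset{\rm (c)}{#1}}

\begin{document}

\title{A Three-Point Proof of the High Accuracy Limitation\\ of Adaptive Property Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
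An adaptive estimator of symmetric properties fits one distribution to the sample and evaluates every property at that distribution. Han \cite{Han21} determined the worst-case error of such estimators over all $1$-Lipschitz properties: with $n$ samples on $k$ symbols, it has order $\sqrt{k/(n\log n)}$ when $k$ is above $n^{1/3}$, and order $\sqrt{k/n}$ when $k$ is below $n^{1/3}$. His proof of the central lower bound uses a generalized Fano's inequality and assumes that the fitted distribution is itself accurate.

We prove this lower bound in one page, using only the inequality of arithmetic and geometric means. The proof needs no assumption on the estimator, which confirms a conjecture in \cite{Han21}. We also give short direct proofs of the two large-alphabet bounds that the original argument quotes from earlier work, so that the whole theorem is proved from first principles.
\end{abstract}

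\tableofcontents

\section{Introduction and Main Results}
Let $X_1,\dots,X_n$ be independent draws from an unknown distribution $p=(p_1,\dots,p_k)$. Many quantities of interest, such as the entropy and the distance to uniformity, ignore the labels of the symbols and take the form
\begin{align*}
F(p)=\sum_{i=1}^k f(p_i).
\end{align*}
We call $F$ a \emph{$1$-Lipschitz property} if $f:[0,1]\to\bR$ is $1$-Lipschitz.

There are two ways to estimate such a property. One may design an estimator for the given $f$, which achieves error $O(\sqrt{k/(n\log n)})$ whenever $k$ is at least a fixed power of $n$ and $k=O(n\log n)$ \cite{HO19}. Or one may compute a single distribution $\hp$, without reference to $f$, and report $F(\hp)$. The second approach is called \emph{adaptive}. Its best known instances are profile maximum likelihood (PML) \cite{OSVZ04,ADOS17,HS21} and local moment matching (LMM) \cite{HJW18}, and both match the first approach when $k\gg n^{1/3}$.

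Han \cite{Han21} showed that adaptation has a price when $k\ll n^{1/3}$: the logarithmic gain disappears, and the error is of order $\sqrt{k/n}$. His proof builds a Gilbert--Varshamov packing and bounds a mutual information. The hypotheses in the packing are separated only on a set of well-behaved outputs, so the proof also needs a version of Fano's inequality conditioned on that set, and an assumption which makes $\hp$ land in it. He conjectured that the assumption is unnecessary. This suggests the following question:
\begin{center}
\emph{Is there an elementary reason why every plug-in estimator fails at high accuracy?}
\end{center}
We show that there is: a plug-in estimator returns a nonnegative value whenever $f$ is nonnegative, and this alone forces a bias of order $\sqrt{k/n}$. Our contributions are the following.
\begin{enumerate}
\item We derive the adaptation lower bound from one pointwise inequality between three likelihoods. The argument has no packing, no information measure and no exceptional event.
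\item The bound holds for all estimators and all $2\le k\le n^{1/3}$, with an explicit constant. This settles the conjecture in \cite{Han21}.
\item For $k\gg n^{1/3}$, the original proof quotes an upper bound from \cite{HJW18} and a lower bound from \cite{JHW18}. We reprove both rates, without local linear programs or best polynomial approximation.
\end{enumerate}

Section \ref{sec.small} replaces everything that \cite{Han21} proves for its main theorem. Section \ref{sec.large} replaces what it quotes, and can be skipped by a reader who accepts the same quotations. Section \ref{sec.conclusion} lists some remaining questions.

\subsection{Notations}
We write $[k]=\{1,\dots,k\}$, $\calM_k$ for the set of distributions on $[k]$, and $\Flip$ for the set of $1$-Lipschitz properties. The symbols $\bP_p$ and $\bE_p$ refer to the sample $X^n=(X_1,\dots,X_n)$ drawn from $p$. Estimators may be randomized. The sorted $\ell_1$ distance is
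\begin{align}\label{eq:duality}
d(p,q)\triangleq\min_{\sigma}\sum_{i=1}^k|q_{\sigma(i)}-p_i|=\sup_{F\in\Flip}|F(q)-F(p)|,
\end{align}
where $\sigma$ ranges over the permutations of $[k]$. The second equality is Kantorovich--Rubinstein duality on the line: both sides equal $\int_0^1|\#\{i:q_i>x\}-\#\{i:p_i>x\}|\,dx$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend at most on the parameters $\gamma$ and $C_0$ below. As in \cite{Han21}, $a_n\ll b_n$ means that $n^{\epsilon}a_n/b_n\to0$ for some $\epsilon>0$.

\subsection{Main Results}
The quantity under study is the adaptive minimax risk
\begin{align*}
R^\star(n,k)\triangleq\inf_{\hp}\sup_{F\in\Flip}\sup_{p\in\calM_k}\bE_p|F(\hp)-F(p)|,
\end{align*}
where $\hp$ ranges over all estimators with values in $\calM_k$. In \cite{Han21} the infimum is restricted to the class $\calP$ of estimators with the following property, and we denote the restricted risk by $R^\star_{\calP}(n,k)$.

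\begin{assumption}[\cite{Han21}]\label{assump}
For all $n$ and $k$, $\sup_{p\in\calM_k}\bE_p[d(\hp,p)]\le A(n)\sqrt{k/n}$, where $A(n)\ll n^\delta$ for every $\delta>0$.
\end{assumption}

Our main theorem determines both risks.

\begin{theorem}\label{thm:main}
Fix $\gamma,C_0>0$. For all sufficiently large $n$,
\begin{align*}
R^\star(n,k)\asymp R^\star_{\calP}(n,k)\asymp
\begin{cases}
\sqrt{\frac{k}{n\log n}} & \text{if } n^{1/3+\gamma}\le k\le C_0\,n\log n,\\[2pt]
\sqrt{\frac{k}{n}} & \text{if } 2\le k\le n^{1/3}.
\end{cases}
\end{align*}
\end{theorem}

The two ranges contain the regimes $n^{1/3}\ll k\lesssim n\log n$ and $1\ll k\ll n^{1/3}$, respectively. Hence the statement about $R^\star_{\calP}$ contains \cite[Theorem 1]{Han21}, and the statement about $R^\star$ is the conjecture made there. The heart of the theorem is the lower bound for small alphabets, which we prove in a stronger form that concerns only the bias.

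\begin{theorem}\label{thm:small}
Let $2\le k\le n^{1/3}$, and let $\hp$ be any estimator with values in $[0,1]^k$. Then there exist $p\in\calM_k$ and $F\in\Flip$ such that
\begin{align*}
F(p)-\bE_p[F(\hp)]\ge\frac{1}{180}\sqrt{\frac{k}{n}}.
\end{align*}
\end{theorem}

Since Theorem \ref{thm:small} covers every estimator, it applies to the PML directly. The first step in the proof of \cite[Theorem 2]{Han21}, which checks Assumption \ref{assump} for the PML, can therefore be dropped.

The remaining ingredient is the pair of large-alphabet bounds. These rates are not new: the first is due to \cite{HJW18}, and the second to \cite{JHW18}, where it is stated for squared error.

\begin{theorem}\label{thm:large}
Fix $\gamma,C_0>0$, let $n$ be sufficiently large, and let $n^{1/3+\gamma}\le k\le C_0\,n\log n$.
\begin{enumerate}
\item[(a)] Some estimator $\hp\in\calM_k$ satisfies $\sup_{p\in\calM_k}\bE_p[d(\hp,p)]\lesssim\sqrt{k/(n\log n)}$.
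\item[(b)] For some $F\in\Flip$, every estimator $\hp\in\calM_k$ satisfies
\[
\sup_{p\in\calM_k}\bE_p|F(\hp)-F(p)|\gtrsim\sqrt{k/(n\log n)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Related Work}
\textbf{Property Estimation.} Sharp rates for individual properties usually come from polynomial approximation for the upper bound and from two priors with matching moments for the lower bound \cite{LNS99,CL11,VV11,JVHW15,WY16,JHW18}. Our proof of Theorem \ref{thm:large}(b) follows the same two-prior scheme. It writes the priors down explicitly with Jackson's kernel, and compares them by the classical contour-shift bound on Fourier coefficients.

\vspace{1em}
\noindent\textbf{Adaptive Property Estimation.} Besides the PML and LMM, adaptive estimators include efficiently computable variants of the PML \cite{CJSS22} and the nonparametric maximum likelihood estimator \cite{MY25}. Our proof of Theorem \ref{thm:large}(a) ends with a minimum distance step like the one in \cite{HS21}. In place of local polynomial approximation, it combines two classical tools. One is the Poisson mixture representation of the noncentral chi-squared law (see \cite{BG22}). The other is the deconvolution kernel \cite{SC90}, which was applied to Wasserstein loss in \cite{DM13}. Fourier approximation of nonsmooth functionals in Gaussian noise goes back to \cite{LNS99}, and a different comparison of Poisson and Gaussian mixtures is given in \cite{TP23}.

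\vspace{1em}
\noindent\textbf{Adaptation Lower Bound.} The closest work is \cite{Han21}, which to our knowledge contains the only earlier proof of the small-alphabet bound. We take two ideas from it: the probabilities $p_i$ should lie in disjoint intervals, and the property should change with the hypothesis. Averaging over a product of hypotheses, one coordinate at a time, is Assouad's idea (see \cite{Yu97}). Bounds with three test points appear in other settings, for example in \cite{Mer24}. A limitation of plug-in rules for the label-dependent functionals $\|p-q\|_1$ was shown in \cite[Lemma 8]{JHW18}. The new step here is to combine a pointwise domination of likelihoods with the positivity of the plug-in rule.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:small}}\label{sec.small}
We first deduce Theorem \ref{thm:main} from the other two theorems. As $R^\star\le R^\star_{\calP}$, its lower bounds follow from Theorems \ref{thm:small} and \ref{thm:large}(b). For the upper bounds, use the estimator of Theorem \ref{thm:large}(a) in the range of that theorem, and the empirical distribution for all other $(n,k)$. The expected $\ell_1$ error of the latter is at most $\sum_i\sqrt{p_i/n}\le\sqrt{k/n}$. The combined estimator thus belongs to $\calP$ with $A(n)$ constant, and by \eqref{eq:duality} it attains both rates. The rest of this section proves Theorem \ref{thm:small}.

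\subsection{High-level Idea}
Give each probability $p_j$ three possible values (left, middle and right), so close together that the sample cannot tell them apart. Let $g_j\ge0$ be a tent function which peaks at the middle value and vanishes at the other two. The true value of $\sum_i g_j(p_i)$ is then positive in the middle case and zero in the outer cases.

A plug-in estimate cannot follow this pattern. It is a nonnegative statistic, and we will see that the mean of such a statistic in the middle case is at most the sum of its means in the outer cases. It must therefore be too small in the middle or too large on the outside. We choose the sign of each tent so that these errors add up over $j$.

\subsection{A Three-Point Inequality}
\begin{lemma}\label{lemma.three}
Let $n\ge2$, and let $q^-,q,q^+\in\calM_k$ satisfy $q_i^-q_i^+\ge(1-1/n)\,q_i^2$ for all $i\in[k]$. Then every nonnegative statistic $W$ of $X^n$ satisfies
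\begin{align*}
\bE_q[W]\le\bE_{q^-}[W]+\bE_{q^+}[W].
\end{align*}
\end{lemma}

\begin{proof}
For every sequence $(i_1,\dots,i_n)\in[k]^n$,
\begin{align*}
\prod_{t=1}^n q^-_{i_t}+\prod_{t=1}^n q^+_{i_t}
\stepa{\ge}2\prod_{t=1}^n\sqrt{q^-_{i_t}q^+_{i_t}}
\stepb{\ge}2\Big(1-\frac1n\Big)^{n/2}\prod_{t=1}^n q_{i_t}
\stepc{\ge}\prod_{t=1}^n q_{i_t},
\end{align*}
where (a) is the AM--GM inequality, (b) is the hypothesis, and (c) holds because $(1-1/n)^n\ge1/4$. Multiply by the conditional mean of $W$ given this sequence, and sum over all sequences.
\end{proof}

\subsection{Proof of Adaptation Lower Bound}
Put $\eta=\sqrt{k/n}$, so that $\eta\le1/k$, and consider the geometric grid
\begin{align*}
x_\ell=\frac{(1+\eta)^\ell}{30k},\qquad \ell=1,\dots,2k-1.
\end{align*}
Since $(1+\eta)^{2k}\le e^2<7.5$, the grid lies in $[\frac{1}{30k},\frac{1}{4k}]$. For $u\in\calU\triangleq\{-1,0,1\}^{k-1}$, define $p_u\in\calM_k$ by
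\begin{align*}
p_{u,j}=x_{2j+u_j}\quad(j<k),\qquad p_{u,k}=1-\sum_{j<k}p_{u,j}\ge\frac34.
\end{align*}
Define the tents $g_j(x)=\max\{0,\min\{x-x_{2j-1},\,x_{2j+1}-x\}\}$ for $j<k$, and let $F_u$ be the property given by
\begin{align*}
f_u=\sum_{j<k}\varsigma(u_j)\,g_j,\qquad\text{where }\varsigma(0)=1\text{ and }\varsigma(\pm1)=-1.
\end{align*}
The supports of the tents have disjoint interiors, so $F_u\in\Flip$. We compare $F_u(p_u)$ with its estimate, on average over $u\in\calU$.

\vspace{1em}
\noindent\textbf{The true value is large on average.} The tent $g_j$ vanishes at $p_{u,k}$ and at every grid point except $x_{2j}$, where it equals $\eta x_{2j-1}\ge\eta/(30k)$. Hence $F_u(p_u)=\sum_{j:u_j=0}\eta x_{2j-1}$, and
\begin{align}\label{eq:truth}
\frac{1}{|\calU|}\sum_{u\in\calU}F_u(p_u)\ge\frac{k-1}{3}\cdot\frac{\eta}{30k}\ge\frac{\eta}{180}.
\end{align}

\noindent\textbf{The estimate is nonpositive on average.} Write $F_u(\hp)=\sum_{j<k}\varsigma(u_j)W_j$, where the statistic $W_j=\sum_{i=1}^k g_j(\hp_i)$ is nonnegative and does not depend on $u$. Fix $j$ and all coordinates of $u$ other than $u_j$. Let $q^-,q,q^+$ be the distributions $p_u$ with $u_j=-1,0,1$. For $i<k$ we have $q_i^-q_i^+=q_i^2$, because the grid is geometric. For the last symbol, $q_k^\pm=q_k+q_j-(1+\eta)^{\pm1}q_j$, and therefore
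\begin{align*}
q_k^-q_k^+=q_k^2-q_j(q_j+q_k)\frac{\eta^2}{1+\eta}\ge q_k^2-\frac{1}{4k}\cdot\frac kn\ge\Big(1-\frac1n\Big)q_k^2 .
\end{align*}
Lemma \ref{lemma.three} now gives $\bE_q[W_j]-\bE_{q^-}[W_j]-\bE_{q^+}[W_j]\le0$. Summing over the other coordinates of $u$, and then over $j$, we obtain
\begin{align}\label{eq:estimate}
\sum_{u\in\calU}\bE_{p_u}[F_u(\hp)]=\sum_{j<k}\sum_{u\in\calU}\varsigma(u_j)\,\bE_{p_u}[W_j]\le0 .
\end{align}

By \eqref{eq:truth} and \eqref{eq:estimate}, some $u$ satisfies $F_u(p_u)-\bE_{p_u}[F_u(\hp)]\ge\eta/180$. This proves Theorem \ref{thm:small}. \qed

\section{Proof of Theorem \ref{thm:large}}\label{sec.large}
The two parts are independent of each other and of Section \ref{sec.small}. For (a), we turn the counts into Gaussian observations and deconvolve. For (b), we use two priors on interlacing grids.

\subsection{Proof of the Upper Bound}
\noindent\textbf{Step I: pass to Gaussian observations.} Suppose for now that the sample is infinite, and draw an independent $N\sim\mathsf{Poi}(n/2)$. The counts $N_i$ of the symbols among the first $N$ observations are independent, with $N_i\sim\mathsf{Poi}(\theta_i^2/2)$ for $\theta_i\triangleq\sqrt{np_i}$. Given the counts, draw independent $Y_i\ge0$ with $Y_i^2\sim\chi^2_{2N_i+1}$. If $\varphi$ is the standard normal density, then for $y>0$,
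\begin{align*}
\varphi(y-\theta)+\varphi(y+\theta)=2\varphi(y)e^{-\theta^2/2}\cosh(\theta y)
=\sum_{m\ge0}e^{-\theta^2/2}\frac{(\theta^2/2)^m}{m!}\cdot\frac{2y^{2m}\varphi(y)}{(2m-1)!!}.
\end{align*}
The last factor is the density of the square root of a $\chi^2_{2m+1}$ variable. So the $Y_i$ are independent, and $Y_i$ has the law of $|\theta_i+Z|$ with $Z$ standard normal. Note that $\sum_i\theta_i^2=n$ and $\sum_i\theta_i\le\sqrt{nk}$.

\vspace{1em}
\noindent\textbf{Step II: estimate each property with small bias.} Fix a real, even, smooth function $\psi$ supported on $[-1,1]$ with $\psi(0)=1$, and put $L=\sqrt{(\gamma/4)\log n}\ge1$. Let $\kappa$ and $K$ be the real even Schwartz functions whose Fourier transforms are $\psi(\omega)$ and $\Psi(\omega)\triangleq\psi(\omega/L)e^{\omega^2/2}$. Then $\int\kappa=\int K=1$ and $(K*\varphi)(z)=L\kappa(Lz)$. By Cauchy--Schwarz and Plancherel,
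\begin{align}\label{eq:kernel}
\int(1+|z|)|K(z)|\,dz\lesssim\|(1+z^2)K\|_2\lesssim\|\Psi\|_2+\|\Psi''\|_2\lesssim L^{5/2}e^{L^2/2}\lesssim e^{L^2}.
\end{align}
For $F\in\Flip$ given by $f$, define
\begin{align*}
g(\theta)=f(\min\{\theta^2/n,1\}),\qquad h=g*K,\qquad\widehat F=\sum_{i=1}^k h(Y_i).
\end{align*}
Then $F(p)=\sum_i g(\theta_i)$ and $|g(\theta)-g(\theta')|\le|\theta^2-\theta'^2|/n$. As $h$ is even, we have
\[
\bE[h(Y_i)]=(h*\varphi)(\theta_i)=\int g(\theta_i-z/L)\kappa(z)\,dz.
\]
Consequently, uniformly in $F$,
\begin{align}\label{eq:bias}
|\bE[\widehat F]-F(p)|\le\frac1n\sum_{i=1}^k\int\Big(\frac{2\theta_i|z|}{L}+\frac{z^2}{L^2}\Big)|\kappa(z)|\,dz
\lesssim\sqrt{\frac{k}{nL^2}}+\frac{k}{nL^2}\lesssim\sqrt{\frac{k}{n\log n}}.
\end{align}

\noindent\textbf{Step III: bound the fluctuations of all properties at once.} Let $\zeta_i(y)=\mathbf{1}(Y_i>y)-\bP(Y_i>y)$, so that $\widehat F-\bE[\widehat F]=\int_0^\infty h'(y)\sum_i\zeta_i(y)\,dy$. Since $|g'(\theta)|\le2|\theta|/n$ almost everywhere, \eqref{eq:kernel} gives $|h'(y)|\lesssim e^{L^2}(1+y)/n$ for $y\ge0$. Hence
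\begin{align}\label{eq:fluct}
\bE\sup_{F\in\Flip}|\widehat F-\bE[\widehat F]|\lesssim\frac{e^{L^2}}{n}\int_0^\infty(1+y)\,\bE\Big|\sum_{i}\zeta_i(y)\Big|\,dy .
\end{align}
The $\zeta_i(y)$ are independent and centered. Because $\big||\theta_i+Z|-\theta_i\big|\le|Z|$, the variance of $\zeta_i(y)$ is at most $\bP(|Z|\ge|y-\theta_i|)\le v_i(y)\triangleq2e^{-(y-\theta_i)^2/2}$. With $T=n^{1/3}$, we therefore have
\begin{align*}
\bE\Big|\sum_i\zeta_i(y)\Big|\le\Big(\sum_{\theta_i\le T}v_i(y)\Big)^{1/2}+\sum_{\theta_i>T}v_i(y)^{1/2}.
\end{align*}
The second term contributes $O(\sum_{\theta_i>T}\theta_i)=O(n/T)$ to the integral in \eqref{eq:fluct}. By Cauchy--Schwarz with the weight $w(y)=1+y^2/T^2$, the first term contributes at most
\begin{align*}
\Big(\int_0^\infty\frac{dy}{w(y)}\Big)^{1/2}\Big(\sum_{\theta_i\le T}\int_0^\infty w(y)(1+y)^2v_i(y)\,dy\Big)^{1/2}
\lesssim\Big(T\sum_i(1+\theta_i)^2\Big)^{1/2}\lesssim\sqrt{T(n+k)}.
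\end{align*}
The integral is thus $O(n^{2/3}\sqrt{\log n})$, and \eqref{eq:fluct} is $O(n^{-1/3+\gamma/4}\sqrt{\log n})$. This is $O(\sqrt{k/(n\log n)})$, since $\sqrt{k/n}\ge n^{-1/3+\gamma/2}$.

\vspace{1em}
\noindent\textbf{Step IV: fit one distribution.} Let $\hp$ minimize the continuous function $D(q)=\sup_{F\in\Flip}|\widehat F-F(q)|$ over $q\in\calM_k$. By \eqref{eq:duality}, \eqref{eq:bias} and Step III,
\begin{align*}
\bE[d(\hp,p)]\le\bE[D(\hp)+D(p)]\le2\,\bE[D(p)]\lesssim\sqrt{\frac{k}{n\log n}}.
\end{align*}
To use only $n$ observations, return the uniform distribution when $N>n$. This event has probability at most $2/n$ by Chebyshev's inequality, and $d\le2$, so the risk grows by at most $4/n$. Part (a) follows.\footnote{Minimizing over a finite $1/n$-net of $\calM_k$ in $\ell_1$ costs an extra $1/n$ and avoids any question of measurability. For a deterministic estimator, sort $\hp$ and take its conditional mean given $X^n$; by Jensen's inequality this does not increase $\bE[d(\hp,p)]$.} \qed

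\subsection{Proof of the Lower Bound}
Let $a\ge4$ be a large absolute constant. Until it is chosen in Step IV, implied constants do not depend on it. Set
\begin{align*}
s=\lceil a\sqrt k\,\rceil,\qquad M=8s+\lceil4\sqrt{n\log n}\,\rceil,\qquad\xi(\alpha)=\tfrac12\sin^2(\alpha/2).
\end{align*}

\noindent\textbf{Step I: construct two priors.} Consider Jackson's kernel
\begin{align*}
J(\alpha)=c_s\Big(\frac{\sin(s\alpha/2)}{\sin(\alpha/2)}\Big)^6,
\end{align*}
a nonnegative trigonometric polynomial of degree $3(s-1)$, with $c_s$ chosen so that $J$ has mean one on $[-\pi,\pi]$. On this interval the ratio in brackets has modulus at most $\min\{s,\pi/|\alpha|\}$, and it is at least $2s/\pi$ when $|\alpha|\le\pi/s$. It follows that $c_s\asymp s^{-5}$ and
\begin{align}\label{eq:jackson}
J\gtrsim s\ \text{ on }[0,\pi/s],\qquad\int_{-\pi}^{\pi}\xi^rJ\lesssim s^{-2r}\quad(r=1,2).
\end{align}
Let $\alpha_\ell=\pi\ell/M$ for $-M<\ell\le M$. Let $\mu_0$ put mass $J(\alpha_\ell)/M$ on $\alpha_\ell$ for each even $\ell$, and let $\mu_1$ do the same for each odd $\ell$. Averaging over $M$ equally spaced points of the circle is exact for trigonometric polynomials of degree less than $M$, and $3s+M/2<M$. Hence every trigonometric polynomial $G$ of degree at most $M/2$ satisfies
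\begin{align}\label{eq:match}
\int G\,d\mu_0=\int G\,d\mu_1=\frac{1}{2\pi}\int_{-\pi}^{\pi}GJ .
\end{align}
In particular, $\mu_0$ and $\mu_1$ are probability measures.

Draw $k-1$ independent angles, each from $\mu_0$ or from $\mu_1$, and let $p_1,\dots,p_{k-1}$ be their images under $\xi$. Put $S=\sum_{i<k}p_i$ and $p_k=1-S$. By \eqref{eq:jackson} and \eqref{eq:match}, $S$ has mean $O(a^{-2})$ and variance $O(a^{-4}/k)$. For large $a$, Chebyshev's inequality then gives
\begin{align}\label{eq:beta}
\bP(S>1/2)\le\beta,\qquad\beta=O(a^{-4}/k),
\end{align}
whichever of the two priors is used for each angle.

\vspace{1em}
\noindent\textbf{Step II: separate the priors by a property.} Let $\Lambda=\{\xi(\alpha_\ell):\ell\text{ even}\}\cup[1/2,1]$ and $\tau=1/(3Ms)$. Let $F\in\Flip$ be given by $f(x)=\min\{\operatorname{dist}(x,\Lambda),\tau\}$.

The function $\xi$ is even and increases on $[0,\pi]$, and $\xi'(\alpha)=\frac14\sin\alpha\ge\frac{1}{8s}$ on $[\frac{\pi}{4s},\frac{2\pi}{s}]$. If $\ell$ is odd and $\alpha_\ell\in[\frac{\pi}{2s},\frac{\pi}{s}]$, then both neighbors $\alpha_{\ell\pm1}$ lie in $[\frac{\pi}{4s},\frac{2\pi}{s}]$. So $\xi(\alpha_\ell)$ is at distance at least $\frac{\pi}{8Ms}\ge\tau$ from $\Lambda$. There are at least $M/(8s)$ such $\ell$, and by \eqref{eq:jackson} each has $\mu_1$-mass $\gtrsim s/M$. Thus, for an absolute constant $c>0$,
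\begin{align}\label{eq:sep}
\int f\circ\xi\,d\mu_0=0,\qquad\int f\circ\xi\,d\mu_1\ge c\tau .
\end{align}

\noindent\textbf{Step III: change the prior of one angle.} Fix an estimator $\hp$. Define $\Phi=\bE_p[F(\hp)]/(k\tau)$ if $S\le1$, and $\Phi=0$ otherwise. Since $0\le f\le\tau$, we have $\Phi\in[0,1]$.

Fix $i<k$ and all coordinates other than $p_i$ and $p_k$, and suppose that the fixed coordinates sum to at most $1/2$. Then
\[
p_i=\tfrac12\sin^2(\alpha/2),\qquad p_k=\rho+\tfrac12\cos^2(\alpha/2)
\]
for some $\rho\ge0$ that does not depend on the angle $\alpha$. Now $\Phi$ is a combination of the products $p_{i_1}\cdots p_{i_n}$, over $(i_1,\dots,i_n)\in[k]^n$, with coefficients in $[0,1]$. It is therefore a trigonometric polynomial $\Phi(\alpha)=\sum_{|m|\le n}b_me^{\mathrm{i}m\alpha}$. For complex $\alpha$ with imaginary part $y$, the identity $|\sin(\alpha/2)|^2+|\cos(\alpha/2)|^2=\cosh y$ gives
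\begin{align*}
|\Phi(\alpha)|\le\Big(\sum_{j=1}^k|p_j|\Big)^n\le\Big(\frac{1+\cosh y}{2}\Big)^n=\cosh^{2n}(y/2)\le e^{ny^2/4}.
\end{align*}
Computing $b_m$ by integration along the line $y=-2m/n$ yields $|b_m|\le e^{-m^2/n}$. By \eqref{eq:match},
\begin{align}\label{eq:swap}
\Big|\int\Phi\,d\mu_1-\int\Phi\,d\mu_0\Big|\le2\sum_{M/2<|m|\le n}|b_m|\le4ne^{-M^2/(4n)}\le4n^{-3}.
\end{align}

\noindent\textbf{Step IV: change all the priors.} Let $\bE_0$ and $\bE_1$ denote expectation when all angles are drawn from $\mu_0$ and from $\mu_1$, respectively. Pass from one to the other by changing one angle at a time. At each change, \eqref{eq:swap} applies outside an event of probability at most $\beta$, by \eqref{eq:beta}. Hence
\[
|\bE_1[\Phi]-\bE_0[\Phi]|\le k(4n^{-3}+\beta).
\]

Let $R=\sup_{p\in\calM_k}\bE_p|F(\hp)-F(p)|$ and $V=\sum_{i<k}f(p_i)/(k\tau)\in[0,1]$. When $S\le1/2$ we have $f(p_k)=0$, so $|\Phi-V|\le R/(k\tau)$. Otherwise $|\Phi-V|\le1$. Together with \eqref{eq:sep}, this gives
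\begin{align*}
\frac c2\le\bE_1[V]-\bE_0[V]\le\frac{2R}{k\tau}+2\beta+k(4n^{-3}+\beta).
\end{align*}
Choose $a$ so large that $(k+2)\beta\le c/8$. For large $n$ we also have $4kn^{-3}\le c/8$, and so $R\ge ck\tau/8$. Finally, $s\asymp\sqrt k$, and $M\asymp\sqrt{n\log n}$ because $k\le C_0\,n\log n$. Therefore $R\gtrsim k/(Ms)\asymp\sqrt{k/(n\log n)}$, which proves part (b). \qed

\section{Conclusion and Open Problems}\label{sec.conclusion}
The high accuracy limitation of adaptive estimation is a consequence of positivity. The proof of Theorem \ref{thm:small} uses nothing about the estimator except $W_j\ge0$, so it applies equally to any rule $\int f\,d\widehat\mu$ in which $\widehat\mu$ is a nonnegative measure computed without reference to $f$. The estimators $\widehat F$ of Section \ref{sec.large} are also linear in $f$, but they use a signed kernel and are not subject to this argument.

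We leave two questions open. First, Theorem \ref{thm:main} does not give the exact order of the risk inside the transition window, where $k>n^{1/3}$ and $k=n^{1/3+o(1)}$. Second, our proof shows that every estimator fails on some member of the explicit family $\{F_u\}$, but it does not say which one. For the PML, exhibiting a single such property was posed as a problem in \cite{Han21}, and we do not resolve it here.

\end{document}
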